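\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Convergence and chaos for contact Hamilton-Jacobi equations on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solutions of a contact Hamilton-Jacobi equation that touch a smooth repelling stationary solution from above. If the Hamiltonian decreases in the unknown, these are all the bounded solutions. Let $\mu$ be the mean of $\partial H/\partial u$ and $\chi$ the top Lyapunov exponent for an ergodic measure of the characteristic flow. Stability is governed by the sign of $\mu$. We show that oscillation has a second threshold, $\mu+2\chi=0$. Every measure below it is reproduced by the solution semigroup. For transitive Anosov flows with one unstable direction, all these solutions converge to the unstable stationary solution exactly when the flow is mixing and no periodic orbit lies below the threshold. Under a nonresonance condition we classify the entire solutions: in the decreasing case their dynamics is conjugate to the linearized equation acting on lower semicontinuous functions.
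\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Assumptions and the motivation of this paper}

Let $M$ be a closed connected Riemannian manifold with distance $d$. Our subject is the large time behavior of viscosity solutions of
\begin{equation}\label{HJe}\tag{HJ$_e$}
\partial_t w(x,t)+H(x,Dw(x,t),w(x,t))=0,\quad x\in M,
\end{equation}
whose stationary solutions are those of
\begin{equation}\label{HJs}\tag{HJ$_s$}
H(x,Du(x),u(x))=0,\quad x\in M.
\end{equation}
The Hamiltonian $H\in C^\infty(T^*M\times\R)$ is subject to three standing hypotheses:
\begin{itemize}
\item[\bf(H1)] $\partial^2_pH$ is everywhere positive definite;
\item[\bf(H2)] $H(x,\cdot,u)$ is superlinear for all $(x,u)$;
\item[\bf(H3)] $|\partial_uH|\leqslant\kappa$ for some constant $\kappa$.
\end{itemize}
We write $T_t\varphi$ for the solution with initial datum $\varphi\in C(M)$. The earlier results closest to ours fall into three groups.

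\begin{itemize}
\item Case $\partial_uH\geqslant0$. If \eqref{HJs} is solvable, every solution of \eqref{HJe} converges as $t\to+\infty$. This is Fathi's theorem \cite{F} when $\partial_uH=0$, and is due to Su, Wang and Yan \cite{SWY} in general.

\item Case $\partial_uH<0$. Wang, Wang and Yan \cite{WWY3} showed that $T_t\varphi$ stays bounded exactly when $\varphi$ touches the forward weak KAM solution from above. Bounded solutions need not converge. Wang, Yan and Zhao found time-periodic solutions on the circle \cite{WYZ1}. For $H=H(p,u)$ on $\mathbb T^n$ they determined the possible periods and found almost periodic solutions \cite{WYZ2}.

\item No monotonicity. Xu, Yan and Zhao \cite{XYZ} treated a stationary solution on the circle whose characteristic flow has no rest point. If the mean $\mu$ of $\partial_uH$ along that flow is positive, the solution is asymptotically stable. If $\mu<0$, it is unstable and there are infinitely many time-periodic solutions. The stability and instability criteria were extended to all dimensions by Ruan, Wang and Yan \cite{RWY}; see also \cite{NY,JYZ}.
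\end{itemize}

The oscillating solutions in \cite{WYZ1,WYZ2,XYZ} all lie over a rotation. For general characteristic flows this leaves the following question.

\begin{center}
{\it Does instability force oscillation, and what do the bounded solutions actually do?}
\end{center}

We show that instability does not force oscillation, because sufficiently chaotic characteristics restore convergence. We locate the transition exactly and describe the solutions on both sides of it.

\subsection{Main results}

As in \cite{XYZ,WYZ2}, the reference solution is a classical one:
\begin{itemize}
\item[\bf(S)] equation \eqref{HJs} has a solution $u_0\in C^3(M)$.
\end{itemize}
Put
\[
B(x):=\partial_pH(x,Du_0(x),u_0(x)),\qquad a(x):=-\partial_uH(x,Du_0(x),u_0(x)),
\]
and let $g^t$ be the flow of $B$. The linearized equation $\partial_tv+\langle Dv,B\rangle=av$ generates the group
\[
(S_tf)(g^ty):=A_t(y)f(y),\qquad A_t(y):=\exp\int_0^ta(g^\sigma y)\,d\sigma,\quad t\in\R .
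\]
For a $g^t$-invariant probability measure $m$ set
\[
\mu(m):=-\int a\,dm,\qquad \chi(m):=\lim_{t\to+\infty}\frac1t\int\log\|Dg^t\|\,dm .
\]
For a periodic orbit $O$, the numbers $\mu(O)$ and $\chi(O)$ refer to its invariant measure. The condition $\mu<0$ of \cite{XYZ} becomes
\begin{itemize}
\item[\bf(R)] $\mu(m)<0$ for every $g^t$-invariant probability measure $m$.
\end{itemize}
It makes $u_0$ Lyapunov unstable \cite{RWY}. No monotonicity of $H$ is assumed unless stated.

\begin{definition}
Let $\Sigma:=\{\varphi\in C(M):\min_M(\varphi-u_0)=0\}$. The \emph{contact set} of $\varphi\in\Sigma$ is $\{\varphi=u_0\}$. A \emph{threshold solution} is a solution $w$ of \eqref{HJe} with $w(\cdot,t)\in\Sigma$ for all $t$. We denote by $\cE$ the space of threshold solutions defined for all $t\in\R$, with locally uniform convergence.
\end{definition}

The set $\Sigma$ is $T_t$-invariant. If $\partial_uH<0$, the threshold solutions are precisely the bounded solutions (Lemma \ref{lem:Sigma}). With the implicit action function $h$ recalled in the Appendix, each $y\in M$ defines an element of $\cE$,
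\[
b_y(x,t):=\lim_{s\to+\infty}h_{g^{-s}y,\,u_0(g^{-s}y)}(x,t+s).
\]

Our first theorem holds for an arbitrary characteristic flow.

\begin{theorem}\label{thm1}
Assume (H1)-(H3), (S) and (R), and let $m$ be ergodic for $g^t$.
\begin{itemize}
\item[(1)] If $\mu(m)+2\chi(m)<0$, then for $m$-a.e.\ $y$ the contact set of $b_y(\cdot,0)$ is $\{y\}$. The map $y\mapsto b_y(\cdot,0)$ is an isomorphism of $(g^t,m)$ onto an invariant probability measure of $T_t$. Moreover:
\begin{itemize}
\item[(a)] if $m$ is not a Dirac mass, almost every $b_y$ is recurrent and nonstationary;
\item[(b)] if $m$ is carried by a periodic orbit of least period $\cT>0$, then for every integer $n\geqslant1$ there are uncountably many threshold solutions of least period $\cT/n$, distinct up to time translation;
\item[(c)] if $m$ has positive entropy, then $T_t$ has infinite topological entropy on the compact set $\{w(\cdot,0):w\in\cE\}$.
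\end{itemize}
\item[(2)] If $\mu(m)+2\chi(m)>0$, then for $m$-a.e.\ $y$ there is a disc of positive dimension through $y$ that lies in the contact set of $w(\cdot,0)$ for every $w\in\cE$ with $w(y,0)=u_0(y)$.
\end{itemize}
\end{theorem}

For a flow without rest points on the circle, $\chi=0$ and the two thresholds coincide. In higher dimensions the spreading in (2) can suppress all oscillation. The second theorem gives a necessary and sufficient condition for this, which includes the case of equality.

\begin{theorem}\label{thm2}
Assume (H1)-(H3), (S) and (R). Suppose that $g^t$ is a smooth transitive Anosov flow with one-dimensional unstable bundle. The following are equivalent.
\begin{itemize}
\item[(a)] $T_t\varphi\to u_0$ as $t\to+\infty$, for every $\varphi\in\Sigma$.
\item[(b)] Every time-periodic threshold solution is stationary.
\item[(c)] The flow is topologically mixing, and $\mu(O)+2\chi(O)\geqslant0$ for every periodic orbit $O$.
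\end{itemize}
In that case $\cE=\{u_0\}$, and the convergence is uniform in $\varphi\in\Sigma$.
\end{theorem}

We turn to the classification of $\cE$. We shall see that every $w\in\cE$ has a \emph{trace at $t=-\infty$},
\begin{equation}\label{eq:trace}
\Tr w(y):=\lim_{s\to+\infty}\frac{w(g^{-s}y,-s)-u_0(g^{-s}y)}{A_{-s}(y)}\in[0,+\infty].
\end{equation}
Write $y\approx y'$ if $d(g^{-s}y,g^{-s}y')^2/A_{-s}(y)\to0$ as $s\to+\infty$. This is an equivalence relation, and we call a union of classes \emph{saturated}. If $y\approx y'$, or more generally if the two backward orbits approach each other exponentially, the limit
\[
\Pi(y,y'):=\lim_{s\to+\infty}A_{-s}(y)/A_{-s}(y')\in(0,+\infty)
\]
exists. Let $\cL$ be the set of lower semicontinuous $f:M\to[0,+\infty]$ such that
\[
\min_Mf=0,\qquad f(y')=\Pi(y,y')f(y)\quad\text{whenever }y\approx y'.
\]
The group $S_t$ preserves $\cL$. We give $\cL$ the topology of $\Gamma$-convergence. Our nonresonance condition is the following.
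\begin{itemize}
\item[\bf(N)] There are a continuous $Dg^t$-invariant splitting $TM=E^+\oplus E^-$, with $E^+=0$ allowed, and constants $C,\eta>0$ such that for all $y\in M$ and $t\geqslant0$
\[
\|Dg^t|_{E^-_y}\|\leqslant Ce^{-\eta t}A_t(y)^{1/2},\qquad
\|Dg^{-t}|_{E^+_y}\|\leqslant Ce^{-\eta t}A_{-t}(y)^{1/2}.
\]
\end{itemize}
For a given flow and $a\equiv\lambda$, condition (N) holds for all $\lambda>0$ outside at most $\dim M$ compact intervals \cite{SS}.

\begin{theorem}\label{thm3}
Assume (H1)-(H3), (S), (R) and (N).
\begin{itemize}
\item[(1)] The map $\Tr:\cE\to\cL$ is continuous and onto, and $\Tr\big(w(\cdot,\cdot+t)\big)=S_t\Tr w$.
\item[(2)] There is $\delta>0$ such that $\Tr w=\Tr w'$ if and only if $\min\{w,u_0+\delta\}=\min\{w',u_0+\delta\}$. For each $f\in\cL$ there is a least $w_f\in\cE$ with trace $f$, and $w_{S_tf}=w_f(\cdot,\cdot+t)$.
\item[(3)] If $\partial_uH<0$, then $\Tr$ is a homeomorphism. Thus time translation on the set of all bounded entire solutions of \eqref{HJe} is topologically conjugate to $S_t$ on $\cL$.
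\end{itemize}
\end{theorem}

The last theorem applies this classification to the Cauchy problem.

\begin{theorem}\label{thm4}
Assume (H1)-(H3), (S) and (R).
\begin{itemize}
\item[(1)] Suppose that (N) holds. Then $T_t\varphi\to u_0$ for every $\varphi\in\Sigma$ if and only if $M$ is the only nonempty closed saturated set.
\item[(2)] Suppose that $\mu(m)+2\chi(m)<0$ for every ergodic $m$. Then (N) holds with $E^+=0$, and $\cL$ consists of all lower semicontinuous $f$ with $\min f=0$. For every $\varphi\in\Sigma$ and $f:=\varphi-u_0$,
\[
\lim_{t\to+\infty}\big\|\min\{T_t\varphi,u_0+\delta\}-\min\{w_f(\cdot,t),u_0+\delta\}\big\|_\infty=0.
\]
If $f\geqslant c\,d(\cdot,y)^2$ for some $y\in M$ and $c>0$, then $w_f$ may be replaced by $b_y$. If $\partial_uH<0$, the truncation at $u_0+\delta$ may be dropped.
\end{itemize}
\end{theorem}

\begin{remark}
For \emph{every} Tonelli Hamiltonian $F(x,p)$ and all large $\lambda$, Theorem \ref{thm4}(2) applies to $H=F-\lambda u$ (Example \ref{ex:large}). It then describes the asymptotics of every bounded solution. We do not treat nonsmooth $u_0$. When (N) fails, our results are Theorems \ref{thm1} and \ref{thm2}, and we do not claim a full classification.
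\end{remark}

\begin{remark}
Several ideas come from earlier work. Limits of action functions such as $b_y$, and their infima over closed sets, are used in \cite{WYZ1,WYZ2}. Describing solutions by data at infinity is the idea behind the max-plus Martin boundary \cite{AGW}. Half the discount rate is a familiar dividing line in optimal control \cite{K}, and $\mu+2\chi<0$ is the domination inequality of normal hyperbolicity \cite{HPS}. The critical case of Theorem \ref{thm2} is a nonlinear relative of null controllability with vanishing energy \cite{PZ}. The proof of Theorem \ref{thm1}(1c) uses the product argument of \cite{BS}. The entropy of $T_t$ on the whole of $C(M)$ is studied in \cite{CHZ}.
\end{remark}

Section 2 develops the two tools of the paper, chains and traces. Sections 3 to 6 contain the proofs of the four theorems, and Section 7 gives examples. The Appendix recalls the variational principle and proves a shadowing lemma.

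\section{Construction of chains and traces}

From now on (H1)-(H3), (S) and (R) are in force, and we use facts (P1) and (P2) of the Appendix. For a solution $w$ we write $v:=w-u_0$. By the usual argument with empirical measures, (R) gives $\alpha,C>0$ such that
\begin{equation}\label{eq:A}
A_t(y)\geqslant C^{-1}e^{\alpha t},\qquad A_{-t}(y)\leqslant Ce^{-\alpha t},\qquad y\in M,\ t\geqslant0 .
\end{equation}
Fix a time step $\tau$ so large that $A:=A_\tau\geqslant4$. Later sections will impose further largeness conditions on $\tau$, and constants may depend on it. Set
\[
G:=g^\tau,\qquad k(y,v;x):=h_{y,u_0(y)+v}(x,\tau)-u_0(x).
\]

Let $L$ be the Lagrangian of $H$ and $\ell(x,\dot x):=L(x,\dot x,u_0(x))-\langle Du_0(x),\dot x\rangle$. Since $u_0$ solves \eqref{HJs}, $\ell$ is nonnegative, and it is comparable to $|\dot x-B(x)|^2$ on bounded sets. Also $\partial_uL(x,B(x),u_0(x))=a(x)$. If $\dot U=L(\gamma,\dot\gamma,U)$ along a curve $\gamma$, then $V:=U-u_0(\gamma)$ satisfies
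\begin{equation}\label{eq:V}
\dot V=\ell(\gamma,\dot\gamma)+\beta V,\qquad
\beta:=\int_0^1\partial_uL(\gamma,\dot\gamma,u_0(\gamma)+\theta V)\,d\theta\in[-\kappa,\kappa].
\end{equation}

\begin{lemma}\label{lem:k}
There is $C_0\geqslant1$ such that for $x,y\in M$ and $0\leqslant v\leqslant v'\leqslant1$,
\begin{align}
k(y,v;x)&\geqslant A(y)v(1-C_0v)+C_0^{-1}d(Gy,x)^2,\label{eq:low}\\
k(y,v;x)&\leqslant A(y)v(1+C_0v)+C_0\,d(Gy,x)^2,\label{eq:up}\\
k(y,v';x)-k(y,v;x)&\leqslant A(y)(v'-v)\exp\big\{C_0\big(k(y,v;x)^{1/2}+v'\big)\big\}.\label{eq:lip}
\end{align}
If $\partial_uH<0$, then for every $R$ there is $q>1$ with $k(y,v;x)\geqslant qv$ for $0\leqslant v\leqslant R$.
\end{lemma}

\begin{proof}
Consider curves $\gamma:[0,\tau]\to M$ from $y$ to $x$ with speed below a fixed bound, large enough to include all minimizers. Let $V(0)=v$ and $I:=\int_0^\tau|\dot\gamma-B(\gamma)|^2\leqslant C$. By \eqref{eq:V},
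\begin{equation}\label{eq:duhamel}
V(\tau)=ve^{\int_0^\tau\beta}+\int_0^\tau e^{\int_\sigma^\tau\beta}\,\ell(\gamma,\dot\gamma)\,d\sigma .
\end{equation}
The last integral lies between $cI$ and $CI$, and $0\leqslant V\leqslant C(v+I)$ on $[0,\tau]$. Differentiating $g^{-\sigma}\gamma(\sigma)$ gives $d(\gamma(\sigma),g^\sigma y)\leqslant CI^{1/2}$. Hence
\begin{equation}\label{eq:beta}
\Big|\int_0^\tau\beta-\log A(y)\Big|\leqslant C(I^{1/2}+v),
\end{equation}
and so $|ve^{\int\beta}-A(y)v|\leqslant\frac c2I+Cv^2$. Therefore
\[
A(y)v-Cv^2+\tfrac c2I\leqslant V(\tau)\leqslant A(y)v+Cv^2+CI .
\]
Applied to a minimizer, this gives \eqref{eq:low}, because $d(Gy,x)^2\leqslant CI$. For \eqref{eq:up}, take $\gamma(\sigma)=g^{\sigma-\tau}\zeta(\sigma/\tau)$, where $\zeta$ is a minimizing geodesic from $Gy$ to $x$. Then $I\leqslant Cd(Gy,x)^2$.

For \eqref{eq:lip}, take a minimizer for $k(y,v;x)$ and solve \eqref{eq:V} along it with $V(0)=v'$ as well. The difference of the two solutions satisfies a homogeneous linear equation, whose coefficient obeys \eqref{eq:beta} with $v'$ in place of $v$. Moreover $cI\leqslant k(y,v;x)$ by \eqref{eq:duhamel}. This gives \eqref{eq:lip}.

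Finally, if $\partial_uH<0$, then $\beta$ has a positive lower bound along minimizers with $0\leqslant v\leqslant R$. The last assertion follows from \eqref{eq:duhamel}.
\end{proof}

Put $\delta:=1/(2C_0)$. By \eqref{eq:low} and monotonicity in $v$,
\begin{equation}\label{eq:three}
k(y,v;x)\geqslant3\min\{v,\delta\}\quad\text{for all }v\geqslant0 .
\end{equation}
A \emph{chain} is a finite or infinite sequence $(x_j,v_j)$ with $v_j\geqslant0$ and $v_{j+1}=k(x_j,v_j;x_{j+1})$. Its \emph{errors} are $e_j:=d(Gx_{j-1},x_j)$. Its \emph{weights} are positive numbers with $P_j=A(x_j)P_{j+1}$; they are determined up to a common factor. If $w\geqslant u_0$ is a solution, then by (P1) each point $(x,N\tau)$ is the end of a chain with $v_j=v(x_j,j\tau)$. We call it a \emph{backward chain} of $w$.

\begin{lemma}\label{lem:chain}
If a chain has $v_N\leqslant\delta$, then for $j\leqslant N$ we have $v_j\leqslant3^{j-N}v_N$ and
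\begin{equation}\label{eq:energy}
P_jv_j+C_0^{-1}\sum_{j<i\leqslant N}P_ie_i^2\leqslant e^{C_0v_N}P_Nv_N\leqslant2P_Nv_N .
\end{equation}
If the chain is infinite to the left, $\lim_{j\to-\infty}P_jv_j$ exists.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:three}. By \eqref{eq:low},
\[
P_{i+1}v_{i+1}\geqslant(1-C_0v_i)P_iv_i+C_0^{-1}P_{i+1}e_{i+1}^2 .
\]
Iterating and using $\prod_{i<N}(1-C_0v_i)\geqslant\exp(-2C_0\sum_{i<N}v_i)\geqslant e^{-C_0v_N}$ gives \eqref{eq:energy}. In particular $P_jv_j\leqslant e^{C_0v_i}P_iv_i$ for $j\leqslant i\leqslant N$. Since $v_i\to0$ as $i\to-\infty$, the limit exists.
\end{proof}

We also use the formula in (P1) for data $u_0+\psi$, where $\psi:M\to[0,+\infty]$ is lower semicontinuous and $\min\psi=0$. The infimum is still attained, since $h_{y,b}\to+\infty$ as $b\to+\infty$.

\begin{lemma}\label{lem:Sigma}
\begin{itemize}
\item[(1)] For such $\psi$, we have $T_t(u_0+\psi)\in\Sigma$ for all $t>0$. These solutions are uniformly bounded and equi-Lipschitz on $M\times[2,+\infty)$. Hence $\cE$ is compact, and a sequence of such solutions issued at times tending to $-\infty$ has a subsequence converging to an element of $\cE$.
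\item[(2)] The limit $b_y$ exists, belongs to $\cE$, is Borel in $y$, and satisfies $b_{g^ty}=b_y(\cdot,\cdot+t)$.
\item[(3)] If $\partial_uH<0$, every solution that is bounded for $t\geqslant0$ has its initial datum in $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:V}, $h_{y,u_0(y)+v}\geqslant u_0$ for $v\geqslant0$, and $h_{y,u_0(y)}(g^ty,t)=u_0(g^ty)$. This proves the invariance. Starting from a contact point at time $t-1$ bounds the solution by $\max_{x,y}h_{y,u_0(y)}(x,1)$ for $t\geqslant1$. The Lipschitz bound then follows from (P1).

(2) The functions defining $b_y$ are continuous in $y$. They are nonincreasing in $s$ by the Markov property and the identity just noted. Now apply (1).

(3) This is essentially \cite[Theorem 2]{WWY3}. If $\min v(\cdot,0)>0$, the last assertion of Lemma \ref{lem:k} makes $v$ unbounded. Suppose that $v(y,0)<0$, and solve \eqref{eq:V} along $g^ty$ with $V(0)=v(y,0)$. Then $v(g^ty,t)\leqslant V(t)<0$. If $v$ were bounded, $\beta$ would have a positive lower bound and $V$ would tend to $-\infty$, a contradiction.
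\end{proof}

\begin{lemma}\label{lem:trace}
Let $w\in\cE$. The limit $f=\Tr w$ in \eqref{eq:trace} exists and belongs to $\cL$, and $\Tr(w(\cdot,\cdot+t))=S_tf$. The contact set of $w(\cdot,t)$ is $g^t\{f=0\}$. If the backward orbits of $y$ and $y'$ approach each other exponentially, then
\begin{equation}\label{eq:jump}
f(y')\leqslant\Pi(y,y')f(y)+C_0\limsup_{s\to+\infty}\frac{d(g^{-s}y,g^{-s}y')^2}{A_{-s}(y')} .
\end{equation}
\end{lemma}

\begin{proof}
Along $\gamma(\sigma)=g^\sigma y$ we have $\ell=0$ and $\beta\leqslant a+C_1V$ for all $V\geqslant0$. This uses smoothness for $V\leqslant1$ and (H3) for $V>1$. So \eqref{eq:V} gives $\frac{d}{d\sigma}(A_\sigma(y)/V)\geqslant-C_1A_\sigma(y)$ when $V>0$. By (P2), for any solution $w\geqslant u_0$ the function
\begin{equation}\label{eq:mono}
\sigma\longmapsto\frac{A_\sigma(y)}{v(g^\sigma y,\sigma)}+C_1\int_{-\infty}^\sigma A_r(y)\,dr\in(0,+\infty]
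\end{equation}
is therefore nondecreasing. The integral converges by \eqref{eq:A}. Hence $f(y)$ exists and $1/f(y)$ is the infimum of \eqref{eq:mono} over $\sigma$. It follows that $f$ is lower semicontinuous, and that $f(y)=0$ implies $v(y,0)=0$.

Conversely, let $v(y,0)=0$. By Lemma \ref{lem:chain}, a backward chain from $(y,0)$ has $v_j=e_j=0$ for all $j$, so $f(y)=0$. In particular $\min f=0$. The formula for time translates follows from $A_{\sigma+t}(y)=A_\sigma(g^ty)A_t(y)$, and it gives the contact set at time $t$.

To prove \eqref{eq:jump} we may assume $f(y)<+\infty$. Then $v_j:=v(G^jy,j\tau)\to0$ as $j\to-\infty$, and \eqref{eq:up} gives
\[
v(G^{j+1}y',(j+1)\tau)\leqslant A(G^jy)v_j(1+C_0v_j)+C_0d(G^{j+1}y,G^{j+1}y')^2 .
\]
Divide by $A_{(j+1)\tau}(y')$ and let $j\to-\infty$. If $y\approx y'$, then \eqref{eq:jump} and its symmetric version give $f(y')=\Pi(y,y')f(y)$. Thus $f\in\cL$.
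\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Proof of Theorem \ref{thm1} (1)}

\begin{itemize}
\item[{\bf Step 1:}] For $m$-a.e.\ $y$, the contact set of $b_y(\cdot,0)$ is $\{y\}$.
\end{itemize}
Take $\tau$ so large that also $\int(2\log\|DG\|-\log A)\,dm<0$. For $r>0$ let $\Lambda(y)$ be the maximum of $\|DG\|$, and $\underline A(y)$ the minimum of $A$, on the closed ball of radius $r$ about $y$. Fix $r$ so small that $\psi:=\log(\Lambda^2/\underline A)$ has negative integral. Write $y_j:=G^jy$. By Birkhoff's theorem, on a set of positive measure
\[
\frac1n\sum_{l=-n}^{-1}\psi(y_l)\longrightarrow-\nu(y)<0 .
\]
Fix such a $y$, and let $\epsilon:=\frac12\min\{\nu(y),\log3\}$. For $i\leqslant j\leqslant0$ we have
\[
\sum_{l=i}^{j-1}\psi(y_l)\leqslant C(y)-(\nu(y)-\epsilon)(j-i)+2\epsilon|j| .
\]
Consequently
\begin{equation}\label{eq:tempered}
\sum_{i\leqslant j}\exp\sum_{l=i}^{j-1}\psi(y_l)\leqslant C'(y)\,3^{|j|},\qquad j\leqslant0 .
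\end{equation}

Given $x\in M$ and $J<0$, choose a chain $(x_j,v_j)_{J\leqslant j\leqslant0}$ with
\begin{equation}\label{eq:pointchain}
(x_J,v_J)=(y_J,0),\qquad x_0=x,\qquad v_0=h_{y_J,u_0(y_J)}(x,|J|\tau)-u_0(x).
\end{equation}
Suppose that $v_0\leqslant\delta$, and set $d_j:=d(x_j,y_j)$. If $d_l\leqslant r$ for all $l<j$, then $d_{l+1}\leqslant\Lambda(y_l)d_l+e_{l+1}$ and $A(x_l)\geqslant\underline A(y_l)$ for those $l$. The Cauchy-Schwarz inequality, Lemma \ref{lem:chain} with $N=j$, and \eqref{eq:tempered} give
\begin{align*}
d_j^2&\leqslant\Big(\sum_{J<i\leqslant j}e_i\prod_{l=i}^{j-1}\Lambda(y_l)\Big)^2
\leqslant\Big(\sum_{J<i\leqslant j}e_i^2\prod_{l=i}^{j-1}A(x_l)\Big)\,C'(y)3^{|j|}\\
&\leqslant2C_0v_j\,C'(y)3^{|j|}\leqslant2C_0C'(y)\,v_0 .
\end{align*}
If also $2C_0C'(y)v_0\leqslant r^2$, induction shows that this holds up to $j=0$. As $M$ has finite diameter, in all cases $v_0\geqslant c(y)d(x,y)^2$, with $c(y)>0$ independent of $x$ and $J$. Letting $J\to-\infty$, we obtain
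\[
b_y(x,0)-u_0(x)\geqslant c(y)\,d(x,y)^2 .
\]

Let $Y$ be the Borel set of those $y$ for which the contact set of $b_y(\cdot,0)$ is $\{y\}$. We have shown that $m(Y)>0$. By Lemmas \ref{lem:Sigma} and \ref{lem:trace}, $Y$ is flow invariant. Hence $m(Y)=1$.

\begin{itemize}
\item[{\bf Step 2:}] The remaining assertions of (1).
\end{itemize}
The Borel map $y\mapsto b_y(\cdot,0)$ is injective on $Y$ and intertwines $g^t$ with $T_t$. It is therefore an isomorphism onto the image measure. If $m$ is not a Dirac mass, almost no $y$ is a rest point, so the contact point of $b_y$ moves. Poincar\'e's recurrence theorem completes the proof of (a).

In case (b), $Y$ contains the periodic orbit. For a finite subset $K$ of it, $b_K:=\min_{y\in K}b_y$ belongs to $\cE$ and has contact set $g^tK$ at time $t$. So $T$ is a period of $b_K$ if and only if $g^TK=K$. Fix a point $y$ of the orbit and take
\[
K=\{g^{\,i\cT/n}y,\ g^{\,\theta+i\cT/n}y:\ 0\leqslant i<n\},\qquad 0<\theta<\cT/(2n).
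\]
These sets give the required solutions.

For (c), the equivariant map $(y_1,\dots,y_n)\mapsto\min_ib_{y_i}(\cdot,0)$ is finite-to-one on $Y^n$, because the contact set of the image is $\{y_1,\dots,y_n\}$. The image of $m^{\otimes n}$ therefore has $n$ times the entropy of $m$. Since $n$ is arbitrary, the variational principle gives (c).

\subsection{Proof of Theorem \ref{thm1} (2)}

Choose $\chi'<\chi(m)$ with $\mu(m)+2\chi'>0$; note that $\chi'>0$. By the strong unstable manifold theorem for $C^2$ flows \cite{Ru}, $m$-a.e.\ $y$ lies in a disc of positive dimension whose points $y'$ satisfy
\[
\limsup_{s\to+\infty}s^{-1}\log d(g^{-s}y,g^{-s}y')\leqslant-\chi' .
\]
By Birkhoff's theorem, $A_{-s}(y)=e^{\mu(m)s+o(s)}$ for a.e.\ $y$. Hence $y'\approx y$ on the disc. By Lemma \ref{lem:trace}, the contact set of $w(\cdot,0)$ is saturated for every $w\in\cE$. \qed

\section{Proof of Theorem \ref{thm2}}

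We use two facts about a smooth transitive Anosov flow.
\begin{itemize}
\item[(F1)] \cite{Pl} Either every strong unstable leaf is dense and the flow is topologically mixing, or the flow is a suspension with constant return time $\cT$ over a $C^1$ section. In the second case it is not mixing, and there is a $C^1$ map $\theta:M\to\R/\cT\mathbb Z$ with $\theta(g^ty)=\theta(y)+t$.
\item[(F2)] \cite{LT} If a H\"older function $q$ has nonnegative integral over every periodic orbit, then $\int_0^tq(g^\sigma y)\,d\sigma\geqslant-C$ for all $y\in M$ and $t\geqslant0$.
\end{itemize}
Clearly (a) implies (b).

\begin{itemize}
\item[{\bf Step 1:}] (b) implies (c).
\end{itemize}
A periodic orbit with $\mu+2\chi<0$ contradicts (b), by Theorem \ref{thm1}. Suppose that the flow is not mixing, and let $K:=\theta^{-1}(0)$. Then $b_K:=\inf_{y\in K}b_y$ belongs to $\cE$ and is $\cT$-periodic.

Consider a chain \eqref{eq:pointchain} with $y\in K$ and $v_0\leqslant\delta$. Normalize $P_0=1$, so that $P_i\geqslant4^{|i|}$. By \eqref{eq:energy},
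\[
\operatorname{dist}(\theta(x),0)\leqslant C\sum_{J<i\leqslant0}e_i\leqslant C\sum_{i\leqslant0}2^{i}v_0^{1/2}\leqslant Cv_0^{1/2}.
\]
So the contact set of $b_K(\cdot,0)$ is exactly $K$. Since $K$ is not flow invariant, $b_K$ is not stationary. This contradicts (b).

\begin{itemize}
\item[{\bf Step 2:}] (c) implies $\cE=\{u_0\}$ and (a).
\end{itemize}
The unstable bundle $E^u$ is H\"older continuous, and hence so is
\[
q(y):=2\frac{d}{dt}\Big|_{t=0}\log\|Dg^t|_{E^u_y}\|-a(y).
\]
The mean of $q$ over a periodic orbit $O$ is $2\chi(O)+\mu(O)\geqslant0$. Since $\dim E^u=1$, (F2) yields
\begin{equation}\label{eq:subaction}
\|Dg^{-s}|_{E^u_y}\|^2\leqslant CA_{-s}(y),\qquad y\in M,\ s\geqslant0 .
\end{equation}

Let $w\in\cE$, $f:=\Tr w$ and $f(y)=0$. Let $\zeta:[0,1]\to M$ be a $C^1$ path in the strong unstable leaf of $y$, with $\zeta(0)=y$. The path contracts exponentially in backward time. So the ratios $A_{-s}(\zeta(r))/A_{-s}(\zeta(r'))$ are bounded uniformly in $r,r'\in[0,1]$ and $s\geqslant0$. Integrating \eqref{eq:subaction} along the path gives
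\[
d\big(g^{-s}\zeta(r),g^{-s}\zeta(r')\big)^2\leqslant C|r-r'|^2A_{-s}(\zeta(r')).
\]
Put $\hat f(r):=f(\zeta(r))/\Pi(y,\zeta(r))$. By \eqref{eq:jump} and the identity $\Pi(y,y')\Pi(y',y'')=\Pi(y,y'')$,
\[
\hat f(r')\leqslant\hat f(r)+C|r-r'|^2 .
\]
Dividing $[0,1]$ into $n$ equal parts gives $\hat f(1)\leqslant C/n$ for every $n$. Hence $f(\zeta(1))=0$.

The contact set of $w(\cdot,0)$ is thus closed and contains a strong unstable leaf. By (F1) it equals $M$. This proves $\cE=\{u_0\}$. By Lemma \ref{lem:Sigma}(1), $T_{t_n}\varphi_n\to u_0$ whenever $\varphi_n\in\Sigma$ and $t_n\to+\infty$. \qed

\section{Proof of Theorem \ref{thm3}}

Assume (N), and take $\tau$ and $r_0$ as in Lemma \ref{lem:shadow}. Fix $\delta_1\in(0,\delta]$ with $2C_0\delta_1\leqslant r_0^2$.

Recall that $f^n\to f$ in the sense of $\Gamma$-convergence if $\liminf f^n(y_n)\geqslant f(y)$ whenever $y_n\to y$, and every $y$ is the limit of some $y_n$ with $f^n(y_n)\to f(y)$. The lower semicontinuous functions $M\to[0,+\infty]$ form a compact metrizable space for this convergence \cite{DM}, and $(t,f)\mapsto S_tf$ is continuous on it.

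The proof consists of three lemmas. The first replaces a chain by a true orbit.

\begin{lemma}\label{lem:straight}
There are numbers $\theta_N$, tending to $0$ as $N\to-\infty$, with the following property. Let $(x_j,v_j)_{J\leqslant j\leqslant N}$ be a chain, where $-\infty\leqslant J<N\leqslant0$. Extend $(x_j)$ to all $j\leqslant0$ by the $G$-orbits of its end points, and normalize $P_0=1$. If $P_Nv_N\leqslant\delta_1$, then there are $z\in M$ and $\varrho>0$ such that $d(z,x_0)\leqslant\theta_N$, $|\log\varrho|\leqslant\theta_N$, and:
\begin{itemize}
\item[(1)] if $J=-\infty$, then every $\tilde w\in\cE$ satisfies
\[
\varrho\,\Tr\tilde w(z)=\limsup_{j\to-\infty}P_j\big(\tilde w(x_j,j\tau)-u_0(x_j)\big);
\]
\item[(2)] if $J>-\infty$, then $\varrho f(z)=P_J\,(S_{J\tau}f)(x_J)$ for every $f\in\cL$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\varepsilon_j:=P_j^{1/2}e_j$. By \eqref{eq:energy}, $\sum\varepsilon_j^2\leqslant r_0^2$, and $\varepsilon_j=0$ for $j>N$. The numbers $\omega_j$ of Lemma \ref{lem:shadow} therefore tend to $0$ as $j\to-\infty$, and $\omega_j\leqslant3r_0\min\{1,2^{N-j}\}$. Since $P_j^{-1/2}\leqslant2^j$, that lemma gives an orbit $z_j=G^jz$ with
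\begin{equation}\label{eq:close}
\lim_{j\to-\infty}P_j\,d(x_j,z_j)^2=0,\qquad\sum_{j\leqslant0}d(x_j,z_j)\leqslant C(1+|N|)2^N .
\end{equation}
As $\log A$ is Lipschitz, the limit
\[
\varrho:=\lim_{j\to-\infty}P_jA_{j\tau}(z)=\prod_{i<0}A(x_i)/A(z_i)
\]
exists. The stated bounds hold with $\theta_N=C(1+|N|)2^N$, for a larger $C$.

(1) Let $\tilde v:=\tilde w-u_0$. Apply \eqref{eq:up} to the step from $x_j$ to $z_{j+1}$, and to the step from $z_j$ to $x_{j+1}$. After multiplication by $P_{j+1}$ the distance terms tend to $0$ by \eqref{eq:close}, and $A(z_j)/A(x_j)\to1$. So if one of
\[
\limsup_{j\to-\infty}P_j\tilde v(x_j,j\tau),\qquad\limsup_{j\to-\infty}P_j\tilde v(z_j,j\tau)
\]
is finite, it bounds the other. They are therefore equal, and the second is $\varrho\Tr\tilde w(z)$.

(2) For $j\leqslant J$ we have $x_j=G^{j-J}x_J$ and $A_{(j-J)\tau}(x_J)=P_J/P_j$. So \eqref{eq:close} shows that $x_J\approx z_J$, and $\Pi(x_J,z_J)=P_JA_{J\tau}(z)/\varrho$. Since $S_{J\tau}f\in\cL$,
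\[
A_{J\tau}(z)f(z)=(S_{J\tau}f)(z_J)=\Pi(x_J,z_J)\,(S_{J\tau}f)(x_J).
\]
This is the assertion.
\end{proof}

Next we show that traces pass to the limit.

\begin{lemma}\label{lem:limit}
Let $f^n\in\cL$ $\Gamma$-converge to $f$, and let $w^n\to w\in\cE$ locally uniformly. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $w^n\in\cE$ and $\Tr w^n=f^n$;
\item[(ii)] $w^n(\cdot,t)=T_{t+s_n}(u_0+S_{-s_n}f^n)$, where $s_n\to+\infty$.
\end{itemize}
Then $\Tr w=f$.
\end{lemma}

\begin{proof}
In case (ii) we may assume that $s_n\in\tau\mathbb N$. Indeed, it suffices to translate time by suitable $\sigma_n\in[0,\tau)$ and pass to a subsequence along which $\sigma_n$ converges.

Given $y$, choose $y_n\to y$ with $f^n(y_n)\to f(y)$. In both cases the monotonicity of \eqref{eq:mono} gives, for fixed $\sigma$ and large $n$,
\[
\frac{A_\sigma(y_n)}{v^n(g^\sigma y_n,\sigma)}+C_1\int_{-\infty}^\sigma A_r(y_n)\,dr\geqslant\frac1{f^n(y_n)} .
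\]
Letting $n\to\infty$ and then $\sigma\to-\infty$, we get $\Tr w(y)\leqslant f(y)$.

For the opposite inequality, let $\Tr w(y)<+\infty$. Replacing $(y,0)$ by $(G^{-i}y,-i\tau)$ multiplies both sides by $A_{-i\tau}(y)$, so we may assume $\Tr w(y)<\delta_1$. Fix $N<0$ so negative that
\[
F_N:=v(G^Ny,N\tau)/A_{N\tau}(y)<\delta_1 .
\]
Take a backward chain of $w^n$ from $(G^Ny,N\tau)$. It is infinite in case (i). In case (ii) it begins at $J=-s_n/\tau$, with $v_J=(S_{J\tau}f^n)(x_J)$. Its extension has $x_0=y$, and $P_Nv_N\to F_N$ as $n\to\infty$. For large $n$, Lemma \ref{lem:straight} and \eqref{eq:energy} give a point $z^n$ with
\[
d(z^n,y)\leqslant\theta_N,\qquad f^n(z^n)\leqslant e^{\theta_N+C_04^N}P_Nv_N .
\]
Any limit point $z$ of $(z^n)$ satisfies $d(z,y)\leqslant\theta_N$ and $f(z)\leqslant e^{\theta_N+C_04^N}F_N$. Now let $N\to-\infty$. Lower semicontinuity of $f$ gives $f(y)\leqslant\Tr w(y)$.
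\end{proof}

The third lemma is a uniqueness statement.

\begin{lemma}\label{lem:unique}
Let $w,w'\in\cE$ have the same trace. If $v(x,t)\leqslant\delta$, or if $\partial_uH<0$, then $w'(x,t)\leqslant w(x,t)$.
\end{lemma}

\begin{proof}
We may take $t=0$. Let $(x_j,v_j)_{j\leqslant0}$ be a backward chain of $w$ from $(x,0)$. Then $v_j\to0$ as $j\to-\infty$, by Lemma \ref{lem:chain} in the first case and by the last assertion of Lemma \ref{lem:k} in the second. Put $v'_j:=w'(x_j,j\tau)-u_0(x_j)$.

Move the origin of time to an index at which $v_j\leqslant\delta_1$, and apply Lemma \ref{lem:straight}(1) there to both $w$ and $w'$. With Lemma \ref{lem:chain}, this gives
\[
\limsup_{j\to-\infty}P_jv_j'=\lim_{j\to-\infty}P_jv_j<+\infty .
\]
Hence $v_j,v_j'=O(4^j)$, and $\Delta_j:=\max\{v_j'-v_j,0\}$ satisfies $P_j\Delta_j\to0$. Since $v'_{j+1}\leqslant k(x_j,v_j';x_{j+1})$, inequality \eqref{eq:lip} gives
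\[
P_{j+1}\Delta_{j+1}\leqslant P_j\Delta_j\exp\{C_0(v_{j+1}^{1/2}+v_j')\}
\]
for all $j$ below some $j_0$. The product of the exponential factors converges, so $\Delta_{j_0}=0$. Monotonicity of $k$ then gives $\Delta_j=0$ for all $j\geqslant j_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Equivariance is part of Lemma \ref{lem:trace}. If $w^n\to w$ in $\cE$, then by Lemma \ref{lem:limit}(i) every limit point of $\Tr w^n$ equals $\Tr w$. So $\Tr$ is continuous. Given $f\in\cL$, a subsequence of the solutions $T_{t+n\tau}(u_0+S_{-n\tau}f)$ converges to some $w\in\cE$. By Lemma \ref{lem:limit}(ii), $\Tr w=f$.

(2) The trace depends only on $\min\{v,\delta\}$, because $A_{-s}\to0$. The converse is Lemma \ref{lem:unique}. The infimum $w_f$ of all solutions with trace $f$ is a solution, by (P1) and the uniform Lipschitz bound. It has the same truncation at $u_0+\delta$ as they do, so it lies in $\cE$ and has trace $f$. Equivariance of $\Tr$ gives that of $f\mapsto w_f$.

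(3) By Lemma \ref{lem:unique}, $\Tr$ is injective. It is a homeomorphism because $\cE$ is compact. By Lemma \ref{lem:Sigma}, $\cE$ is the set of all bounded entire solutions.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

For a closed set $K$, let $\iota_K$ be the function equal to $0$ on $K$ and to $+\infty$ elsewhere.

\subsection{Proof of Theorem \ref{thm4} (1)}

Suppose that $M$ is the only nonempty closed saturated set. Then $\cE=\{u_0\}$ by Lemma \ref{lem:trace}, and convergence follows from Lemma \ref{lem:Sigma}(1).

Conversely, suppose that $T_t\varphi\to u_0$ for all $\varphi\in\Sigma$, and fix $\epsilon>0$. The closed sets
\[
Z_n:=\{y:\ h_{y,u_0(y)}(\cdot,t)\leqslant u_0+\epsilon\ \text{ for all }t\geqslant n\},\qquad n\geqslant1,
\]
cover $M$, since $h_{y,u_0(y)}(\cdot,1)\in\Sigma$. By Baire's theorem some $Z_n$ contains a nonempty open set $U$. Let $K$ be nonempty, closed and saturated, and let $w\in\cE$ have trace $\iota_K\in\cL$.

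We claim that $g^{-s}K$ meets $U$ for some $s\geqslant n$. If not, let $\bar w\in\cE$ be a limit point of $w(\cdot,\cdot-s)$ as $s\to+\infty$. Continuity of $\Tr$ shows that $S_t\Tr\bar w=+\infty$ on $U$ for every $t$. But $\bar w(\cdot,t)\to u_0$ as $t\to+\infty$, so $S_t\Tr\bar w\to\Tr u_0=0$. This contradiction proves the claim.

For $y\in g^{-s}K\cap U$ we have $w(y,-s)=u_0(y)$, and hence $w(\cdot,0)\leqslant h_{y,u_0(y)}(\cdot,s)\leqslant u_0+\epsilon$. Since $\epsilon$ is arbitrary, $w(\cdot,0)=u_0$. Thus $K=M$.

\subsection{Proof of Theorem \ref{thm4} (2)}

\begin{itemize}
\item[{\bf Step 1:}] Condition (N) holds and the classes of $\approx$ are points.
\end{itemize}
The family $2\log\|Dg^t\|-\log A_t$ is continuous and subadditive. Its uniform growth rate is the supremum of $\mu(m)+2\chi(m)$ over ergodic measures \cite{Sch}. The supremum is attained, because $\mu+2\chi$ is affine and upper semicontinuous on invariant measures. So the rate is negative, which is (N) with $E^+=0$.

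Take $\tau$ as in Lemma \ref{lem:shadow}. There is $r>0$ such that $d(Gy,Gy')\leqslant\frac12A(y')^{1/2}d(y,y')$ whenever $d(y,y')\leqslant r$. Let $n:=\lfloor t/\tau\rfloor$ and suppose $A_t(y')d(y,y')^2\leqslant R$. If $t$ is large in terms of $R$, induction on $j\leqslant n$ gives
\[
d(G^jy,G^jy')\leqslant C2^{-j}\big(R\,A_{j\tau}(y')/A_{n\tau}(y')\big)^{1/2}\leqslant CR^{1/2}2^{-n}\leqslant r .
\]
Thus, for large $t$,
\begin{equation}\label{eq:contract}
A_t(y')\,d(y,y')^2\leqslant R\quad\Longrightarrow\quad d(g^ty,g^ty')\leqslant CR^{1/2}2^{-t/\tau}.
\end{equation}
If $y\approx y'$, apply \eqref{eq:contract} to the pair $g^{-t}y,g^{-t}y'$ and let $t\to+\infty$. We get $y=y'$, which gives the description of $\cL$.

\begin{itemize}
\item[{\bf Step 2:}] The asymptotic formulas.
\end{itemize}
Let $t_n\to+\infty$. Along a subsequence,
\[
S_{t_n}f\to\bar f,\qquad T_{t_n+t}\varphi\to\bar w(\cdot,t),\qquad w_f(\cdot,t_n+t)\to\tilde w(\cdot,t),
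\]
with $\bar w,\tilde w\in\cE$. The two cases of Lemma \ref{lem:limit} give $\Tr\bar w=\bar f=\Tr\tilde w$. By Theorem \ref{thm3}, the truncations of $\bar w$ and $\tilde w$ agree, and $\bar w=\tilde w$ if $\partial_uH<0$. This proves the formula for $w_f$.

Now let $f\geqslant c\,d(\cdot,y)^2$, so that $f(y)=0$. We may assume that $g^{t_n}y\to\bar y$. By \eqref{eq:contract}, $\bar f=\iota_{\{\bar y\}}$. By Lemma \ref{lem:limit}(ii), $\Tr b_y=\iota_{\{y\}}$. So the traces of $b_y(\cdot,\cdot+t_n)$ also converge to $\iota_{\{\bar y\}}$, and the same argument applies to $b_y$. \qed

\section{Examples}

\begin{example}\label{ex:geodesic}
Let $M$ be the unit tangent bundle of a closed surface of curvature $-1$, and let $B$ generate the geodesic flow. For $\lambda>0$ consider
\begin{equation}\label{eq:model}
\partial_tw+\tfrac12|Dw|^2+\langle Dw,B(x)\rangle-\lambda w=0 .
\end{equation}
Here $u_0=0$, $\mu\equiv-\lambda$ and $\chi\equiv1$. The solution $0$ is unstable for every $\lambda>0$, and $T_t\varphi$ is bounded exactly when $\min\varphi=0$.
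\begin{itemize}
\item[(1)] If $\lambda\leqslant2$, every bounded solution converges to $0$. In particular the existence theorem for periodic solutions in \cite{XYZ} fails in dimension three.
\item[(2)] If $\lambda>2$, the bounded entire solutions correspond bijectively to the lower semicontinuous $f:M\to[0,+\infty]$ with $\min f=0$. Their dynamics has infinite topological entropy, and every closed geodesic gives uncountably many periodic solutions.
\end{itemize}
If $B$ generates the horocycle flow instead, then $\chi\equiv0$, so nonconvergent recurrent solutions exist for every $\lambda>0$. Yet $0$ is the only time-periodic solution. Indeed, its contact set is invariant under some $g^T$ with $T>0$, and these maps are minimal.
\end{example}

\begin{example}
Let $\dim M\leqslant2$, assume (S) and (R), and suppose that $B$ has no zero. Since each $g^t$ preserves the total volume of $M$, some ergodic $m$ has $\int\operatorname{div}B\,dm\leqslant0$. This integral is the sum of the Lyapunov exponents, one of which is $0$. Hence $\chi(m)=0$, and Theorem \ref{thm1} gives nonstationary recurrent solutions. So three is the lowest dimension in which Example \ref{ex:geodesic}(1) can occur without rest points.
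\end{example}

\begin{example}
Assume (S) and $\partial_uH<0$, and let $g^t$ be a linear flow on a torus, as in \cite{WYZ2}, or a flow without rest points on the circle, as in \cite{WYZ1}. Suppose that $S_Tf=f$ with $T>0$, and that $f(y)<+\infty$. Then $f(g^{-nT}y)\to0$ as $n\to\infty$. Since $y$ is recurrent for $g^{-T}$, we get $f(y)=0$. By Theorem \ref{thm3}, the $T$-periodic solutions of \eqref{HJe} therefore correspond bijectively to the nonempty closed sets $K$ with $g^TK=K$.
\end{example}

\begin{example}\label{ex:large}
Let $F$ be any smooth Tonelli Hamiltonian on $T^*M$, and let $H=F(x,p)-\lambda u$. We check that Theorem \ref{thm4}(2) applies for all large $\lambda$. Smooth solutions for strong positive discount were obtained by Agrachev \cite{Ag}, and the argument below is of a standard kind.

In the time variable $\lambda t$, the system $\dot x=\partial_pF$, $\dot p=-\partial_xF+\lambda p$ is an $O(1/\lambda)$ perturbation of $x'=0$, $p'=p$. For the latter, the zero section is normally hyperbolic of every order. By \cite{HPS}, for large $\lambda$ there is an invariant graph of a $C^4$ one-form $\zeta$, which tends to $0$ in $C^1$ as $\lambda\to+\infty$. The flow of $B:=\partial_pF(x,\zeta(x))$ satisfies $\|Dg^t\|\leqslant e^{C|t|}$, with $C$ independent of $\lambda$.

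Set $u_0:=F(x,\zeta(x))/\lambda$ and $\omega:=\zeta-du_0$. Invariance of the graph reads $i_Bd\omega=\lambda\omega$. Hence $i_B\omega=0$ and $(g^t)^*\omega=e^{\lambda t}\omega$, which forces $\omega=0$ when $\lambda>C$. Thus (S) and (R) hold, and $\mu+2\chi\leqslant-\lambda+2C<0$ for $\lambda>2C$.

If $\partial_pF(x,0)$ is an Anosov vector field, so is $B$ for large $\lambda$. The bounded solutions then have infinite entropy, by Theorem \ref{thm1}. This is an open condition on $F$.
\end{example}

\section{Appendix}

Let $L(x,\dot x,u):=\sup_p\{\langle p,\dot x\rangle-H(x,p,u)\}$. Under (H1)-(H3), the implicit action function $h_{y,b}(x,t)$, defined for $x,y\in M$, $b\in\R$ and $t>0$, has the following properties \cite{WWY,WWY1,CCWY}.
\begin{itemize}
\item[(P1)] It is locally Lipschitz in all its variables and increasing in $b$, and
\[
T_t\varphi(x)=\inf_{y\in M}h_{y,\varphi(y)}(x,t),\qquad T_s\big(h_{y,b}(\cdot,t)\big)=h_{y,b}(\cdot,t+s).
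\]
The second identity is the Markov property. The first shows that $T_t$ is continuous on $C(M)$ and commutes with infima of bounded equicontinuous families.
\item[(P2)] The number $h_{y,b}(x,t)$ is the minimum of $U(t)$ over Lipschitz curves $\gamma:[0,t]\to M$ from $y$ to $x$, where $\dot U=L(\gamma,\dot\gamma,U)$ and $U(0)=b$. For fixed $t$ and bounded $b$, minimizers have uniformly bounded speed.
\end{itemize}

The next lemma is a weighted form of the classical shadowing lemma, proved by the Lyapunov-Perron method.

\begin{lemma}\label{lem:shadow}
Assume (S), (R) and (N), and take $\tau$ so large that
\[
A\geqslant4,\qquad\|DG|_{E^-}\|\leqslant\tfrac15A^{1/2},\qquad\|(DG|_{E^+})^{-1}\|\leqslant\tfrac15A^{-1/2}.
\]
There are $r_0,C>0$ with the following property. For a sequence $(x_j)_{j\leqslant0}$ in $M$ put
\[
P_j:=\prod_{i=j}^{-1}A(x_i),\qquad\varepsilon_j:=P_j^{1/2}d(Gx_{j-1},x_j),\qquad\omega_j:=\sum_{i\leqslant0}2^{-|i-j|}\varepsilon_i .
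\]
If $\sup_j\varepsilon_j\leqslant r_0$, then some $z\in M$ satisfies $P_j^{1/2}d(x_j,G^jz)\leqslant C\omega_j$ for all $j\leqslant0$.
\end{lemma}

\begin{proof}
We may assume that some $\varepsilon_j$ is positive. We look for $z_j=\exp_{x_j}(P_j^{-1/2}Y_j)$. The equation $Gz_j=z_{j+1}$ becomes $Y_{j+1}=F_j(Y_j)$, where
\[
F_j(Y):=P_{j+1}^{1/2}\exp_{x_{j+1}}^{-1}G\exp_{x_j}(P_j^{-1/2}Y),\qquad|F_j(0)|=\varepsilon_{j+1}.
\]
Note that $P_j\geqslant1$ and $P_{j+1}/P_j=1/A(x_j)$, and that $DG$ and the splitting are uniformly continuous. So for any $\eta_0>0$ there is $r>0$ such that, if $r_0\leqslant r$, we can write
\[
F_j(Y)=Q_jY+R_j(Y)\quad\text{for }|Y|\leqslant r .
\]
Here $Q_j$ is linear and maps $E^\pm_{x_j}$ to $E^\pm_{x_{j+1}}$, with $\|Q_j|_{E^-}\|\leqslant\frac14$ and $\|(Q_j|_{E^+})^{-1}\|\leqslant\frac14$. The remainder $R_j$ is $\eta_0$-Lipschitz, and $|R_j(0)|=\varepsilon_{j+1}\leqslant2\omega_j$.

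The recursion is solved by any fixed point of the map $Y\mapsto\widetilde Y$ given by
\[
\widetilde Y_j^-:=\sum_{i<j}Q_{j-1}\cdots Q_{i+1}R_i(Y_i)^-,\qquad
\widetilde Y_j^+:=-\sum_{j\leqslant i<0}(Q_i\cdots Q_j)^{-1}R_i(Y_i)^+,
\]
where superscripts denote components in $E^\pm$. We have $|\widetilde Y_j|\leqslant C_2\sum_i4^{-|i-j|}|R_i(Y_i)|$, and the analogous bound for differences, with $C_2$ depending only on the splitting. Also $\sum_i4^{-|i-j|}\omega_i\leqslant3\omega_j$, because $\omega_i\leqslant2^{|i-j|}\omega_j$.

Choose $\eta_0=1/(6C_2)$, and then $r_0\leqslant r$ with $36C_2r_0\leqslant r$. Since $\omega_j\leqslant3r_0$, the map is defined on the set $\{|Y_j|\leqslant12C_2\omega_j\text{ for all }j\}$ and preserves it. It contracts the norm $\sup_j|Y_j|/\omega_j$ by the factor $\frac12$. Its fixed point gives $z=z_0$.
\end{proof}

\end{document}
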